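\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\p}{\mathbb P}
\newcommand{\tX}{\widetilde X}
\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\Rat}{Rat}
\DeclareMathOperator{\ddiv}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tail}{tail}

\title[Cycles on complexity one $T$-varieties]
{Cycles on complexity one $T$-varieties via a finite stratification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
N\o dland proved that the pseudoeffective cones of a complete $T$-variety of
complexity one are rational polyhedral, and found a presentation of its Chow
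groups when it is rational. We give simpler proofs of both theorems, using one
finite stratification. In the rational case every stratum is a complement of
hyperplanes in an affine space, and deleting the strata of dimension at least
$k+2$ does not change $A_k$. The presentation can then be read off from the
definition of rational equivalence.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a complete $T$-variety of complexity one, that is, a complete normal
complex variety of dimension $n+1$ on which a torus $T$ of dimension $n$ acts
effectively. Such varieties are described by polyhedral data over a curve
\cite{AH,AHS,IS}. N\o dland \cite{N} used this description to prove two theorems
about their algebraic cycles, and our purpose is to simplify the proofs. The
first theorem concerns effective cycles.

\begin{theorem}[N\o dland]\label{thm:cones}
For every $k$, the cone $\overline{\Eff}_k(X)$ is spanned by the classes of
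finitely many $T$-invariant subvarieties. In particular it is rational
polyhedral.
\end{theorem}

The cone of curves had been studied by Scott \cite{Scott}. For rational $X$,
polyhedrality for curves and divisors also follows from the finite generation of
the Cox ring \cite{HS}.

The second theorem needs some notation, which is recalled in
Section~\ref{sec:prelim}. The rational quotient map from $X$ to a curve $C$ is
resolved by a birational morphism $r:\tX\to X$. The general fiber of $\tX\to C$
is the toric variety of a fan $\Sigma$. The remaining fibers lie over a finite
nonempty set $P$ and are described by polyhedral subdivisions $S_p$. Each cone
of $\Sigma$ gives a subvariety of $\tX$ dominating $C$, and $K\subset\Sigma$ is
the set of cones whose subvariety is contracted by $r$. Put
\begin{align*}
R_k&=\{\tau\in\Sigma\setminus K : \dim\tau=n+1-k\},\\
V_k&=\{(p,F) : p\in P,\ F\in S_p,\ \tail F\notin K,\ \dim F=n-k\},\\
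T_k&=\{\tau\in K : \dim\tau=n-k\}.
\end{align*}

\begin{theorem}[N\o dland]\label{thm:chow}
If $X$ is rational, then for $0\le k\le n+1$ there is an exact sequence
\begin{multline}\label{eq:sequence}
\bigoplus_{(p,F)\in V_{k+1}}M(F)\ \oplus
\bigoplus_{\tau\in R_{k+1}}\bigl(M(\tau)\oplus\Z^P_0\bigr)\ \oplus
\bigoplus_{\tau\in T_{k+1}}M_\tau\\
\longrightarrow\ \Z^{V_k}\oplus\Z^{R_k}\oplus\Z^{T_k}
\longrightarrow A_k(X)\longrightarrow0 .
\end{multline}
\end{theorem}

Here $M$ is the character lattice of $T$ and $M(\tau)=\tau^\perp\cap M$. The
group $\Z^P_0$, written $\Z^P/\Z$ in \cite{N}, consists of the divisors of degree
zero supported on $P$. The lattices $M(F)$ and $M_\tau$ are the character
lattices of the orbits in $X$ attached to $F$ and to $\tau\in K$. In \cite{N} the
last summand is written $M(\tau)$. Since $M_\tau$ has finite index in $M(\tau)$,
the two groups are isomorphic and the statement is the same. The index does
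enter the explicit formula for the first map, which we give in
Section~\ref{sec:chow}; see also Example~\ref{ex}.

Theorem~\ref{thm:chow} extends results of Fulton and Sturmfels on toric varieties
\cite{FS}, of Altmann and Petersen on divisors \cite{AP}, and of Laface, Liendo
and Moraga on the case $X=\tX$ \cite{LLM}. The proof in \cite{N}, which Botero
\cite{Botero} follows, starts from the theorem of Fulton, MacPherson, Sottile and
Sturmfels that $A_k$ can be computed from invariant subvarieties and
eigenfunctions \cite{FMSS}. That gives generators and relations in each of the
infinitely many fibers. The main work is then to eliminate the general fibers,
by a lemma on lattice indices and a cancellation along bounded edges. Non-normal
invariant subvarieties need a further argument.

We need none of these steps. We group the orbits in the general fibers into
strata $(\p^1\setminus P)\times(\C^*)^j$, so that they never appear as
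generators. These strata, like the orbits, are complements of hyperplanes in
affine spaces. Exactness then follows from a single lemma about such complements
(Lemma~\ref{lem:delete}), which involves neither the torus nor the polyhedra. We
prove it from the first two chapters of \cite{Fulton}. For
Theorem~\ref{thm:cones} the gain is smaller. We keep the degeneration along
one-parameter subgroups used in \cite{N}, an idea going back to Hirschowitz
\cite{Hirschowitz}. The stratification replaces both the induction over boundary
divisors and the theorem of Fulger and Lehmann \cite{FL} on images of
pseudoeffective cones.

Computing Chow groups from strata of this kind is the method of Totaro
\cite{Totaro}, who uses higher Chow groups; Lemma~\ref{lem:delete} can also be
obtained in that way (Remark~\ref{rem}). Closely related results for tropical
compactifications of hyperplane complements are due to Gross \cite{Gross} and
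Schock \cite{Schock}. Our proof of the lemma is an affine form of the cone
construction in Chow's moving lemma.

\section{Preliminaries on $T$-varieties and cycles}\label{sec:prelim}

For a cone $\tau$ of a fan, $O(\tau)$ denotes the corresponding orbit of the
toric variety and $V(\tau)$ its closure. The character lattice of $O(\tau)$ is
$M(\tau)$, with dual $N(\tau)$. If $\tau$ is a facet of $\sigma$, let
$v_{\tau,\sigma}\in N(\tau)$ be the primitive generator of the image of $\sigma$.
For $m\in M(\tau)$ we have on $V(\tau)$
\begin{equation}\label{eq:toric}
\ddiv(\chi^m)=\sum_\sigma\langle m,v_{\tau,\sigma}\rangle[V(\sigma)],
\end{equation}
summed over the cones having $\tau$ as a facet
\cite[Propositions 3.2.7 and 4.1.2]{CLS}.

We use the description of $X$ by a divisorial fan (\cite[Theorems 3.1 and
3.4]{AH}, \cite[Theorem 5.6]{AHS}, \cite[Section 1]{IS}) in the following form.
Let $N$ be the dual of $M$. There are a smooth projective curve $C$, a
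$T$-variety $\tX$, an equivariant proper birational morphism $r:\tX\to X$ and an
invariant morphism $g:\tX\to C$. There is a complete fan $\Sigma$ in $N_\Q$, and
for each $p\in C$ a polyhedral subdivision $S_p$ of $N_\Q$ whose tailcones form
$\Sigma$. For almost all $p$ we have $S_p=\Sigma$. Fix a finite nonempty set $P$
containing the exceptions, and put $U=C\setminus P$. Then:
\begin{enumerate}
\item[(a)] The map $r$ is finite on every fiber of $g$.
\item[(b)] There is an equivariant identification $g^{-1}(U)=U\times X_\Sigma$.
\item[(c)] Let $z$ be a local parameter at $p\in C$. Let $\Sigma_p$ be the fan in
$N_\Q\oplus\Q$ formed by the cones $\tau\times0$, for $\tau\in\Sigma$, and the
closed cones $\widehat F$ over $F\times1$, for $F\in S_p$. Over a neighborhood of
$p$, the variety $\tX$ is the pullback of the toric morphism
$X_{\Sigma_p}\to\A^1$ along the \'etale map $z$. The character
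$(m,a)\in M\oplus\Z$ pulls back to $\chi^mz^a$.
\end{enumerate}
These properties restate the construction. Namely, $X$ is covered by affine
charts whose preimages in $\tX$ are affine over $C$. If such a chart has the
coefficient $F$ at $p$, then a function $f\chi^m$ with $f\in\C(C)^*$ is regular
over $p$ exactly when $\ord_p(f)+\langle m,\cdot\rangle\ge0$ on $F$.

By (c), the orbits in $g^{-1}(p)$ are indexed by the $F\in S_p$. We write
$O(p,F)$ for the orbit, which has dimension $n-\dim F$, and
$Z_{p,F}\simeq V(\widehat F)$ for its closure. Projection to $M$ identifies its
character lattice with
\[
M(F)=\{m\in M:\ m\text{ is constant on }F\text{, with an integer value}\}.
\]
If $F$ is a facet of $G$, we write $v_{F,G}$ for $v_{\widehat F,\widehat G}$. For
$\tau\in\Sigma$ let $B_\tau$ be the closure of $U\times O(\tau)$. By (c),
\begin{equation}\label{eq:B}
B_\tau=\bigcup_{p\in C}\ \bigcup_{\tail F\supseteq\tau}O(p,F).
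\end{equation}
The set of contracted cones is $K=\{\tau:\dim r(B_\tau)<\dim B_\tau\}$.

Suppose that $\tail F=\tau$ and $\dim F=\dim\tau$. Then $F$ projects to a point
$v_F\in N(\tau)_\Q$. Let $\mu(F)$ be the least positive integer with
$\mu(F)v_F\in N(\tau)$. As $M(F)$ is the kernel of $v_F:M(\tau)\to\Q/\Z$, it has
index $\mu(F)$ in $M(\tau)$.

We write $A_k=Z_k/\Rat_k$ and use three facts from \cite{Fulton}.
\begin{enumerate}
\item[(i)] Proper push-forward preserves $\Rat_k$. If $\pi$ is a proper
surjective morphism of varieties of finite degree $s$, then
$\pi_*\ddiv(\pi^*f)=s\ddiv(f)$ \cite[\S1.4]{Fulton}.
\item[(ii)] For $Y'$ closed in $Y$, the sequence
$A_k(Y')\to A_k(Y)\to A_k(Y\setminus Y')\to0$ is exact. Open subsets of $\A^d$
have $A_k=0$ for $k<d$ \cite[\S\S1.8, 1.9]{Fulton}.
\item[(iii)] Cartier divisors $D,D'$ on a variety of dimension $k+2$ satisfy
$D\cdot[D']=D'\cdot[D]$ in $A_k(|D|\cap|D'|)$ \cite[Theorem 2.4]{Fulton}.
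\end{enumerate}
We only need (iii) for principal divisors. Let $t,f$ be nonzero rational
functions on a variety $\Gamma$ of dimension $k+2$. Let $\Gamma'\subset\Gamma$ be
a closed set containing every prime divisor at whose generic point neither $t$
nor $f$ is a unit. Then
\begin{equation}\label{eq:reciprocity}
\sum_{E\not\subset\Gamma'}\ord_E(t)\ddiv(f|_E)\equiv
\sum_{E\not\subset\Gamma'}\ord_E(f)\ddiv(t|_E)\pmod{\Rat_k(\Gamma')},
\end{equation}
where each sum is over the prime divisors with nonzero coefficient. Indeed, for
$D=\ddiv(f)$ and $D'=\ddiv(t)$ these are the two sides of (iii), without the terms
with $E\subset\Gamma'$. Those terms lie in $\Rat_k(\Gamma')$ because $D$ and $D'$
are principal. Also $\Rat_k(|D|\cap|D'|)\subset\Rat_k(\Gamma')$ by the choice of
$\Gamma'$.

\section{Strata of $T$-varieties of complexity one}\label{sec:strata}

We first determine what $r$ does to the orbits.

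\begin{lemma}\label{lem:contraction}
The union of the orbits $O(p,F)$ with $\tail F\notin K$ is mapped by $r$
isomorphically onto an open subset of $X$. Its complement in $X$ consists of one
orbit $O_\tau$ for each $\tau\in K$. The preimage of $O_\tau$ is the union of the
$O(p,F)$ with $\tail F=\tau$. These orbits and $O_\tau$ all have dimension
$n-\dim\tau$.
\end{lemma}

\begin{proof}
By Zariski's main theorem the fibers of $r$ are connected, and $r$ is an
isomorphism over the open set where they are points. Suppose that $r^{-1}(x)$ is
not a point. By (a), it is a connected curve whose components all dominate $C$,
and every orbit meeting it has the same dimension as $Tx$.

Let $E$ be a component. Its generic point lies in some $U\times O(\tau)$. Then
$\dim Tx=n-\dim\tau$ and $TE$ is dense in $B_\tau$. Hence $Tx$ is dense in
$r(B_\tau)$, and $\tau\in K$. If $O(p,F)$ meets $E$, then $\tail F\supseteq\tau$
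by \eqref{eq:B}, and $\dim F=\dim\tau$; so $\tail F=\tau$. Components which meet
therefore give the same cone. By connectedness, all orbits meeting $r^{-1}(x)$
have tailcone $\tau$.

Conversely, let $\tau\in K$. Every point of $B_\tau$ lies in a fiber of positive
dimension, so the above applies to the image $x$ of any point of any $O(p,F)$
with $\tail F=\tau$. It shows that $Tx$ is the unique dense orbit $O_\tau$ of
$r(B_\tau)$, and that every orbit over $O_\tau$ has tailcone $\tau$ and dimension
$n-\dim\tau$.
\end{proof}

Let $W_\tau$ be the closure of $O_\tau$, let $M_\tau\subset M(\tau)$ be its
character lattice, and put $s_\tau=[M(\tau):M_\tau]$. For $\tail F=\tau\in K$, the
map $O(p,F)\to O_\tau$ is an isogeny of tori once base points are chosen. Its
degree is $[M(F):M_\tau]$, so
\begin{equation}\label{eq:degree}
r_*[Z_{p,F}]=\frac{s_\tau}{\mu(F)}[W_\tau].
\end{equation}

The \emph{strata} of $\tX$ are the sets $U\times O(\tau)$ and the orbits $O(p,F)$
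with $p\in P$. The \emph{strata} of $X$ are their images. By
Lemma~\ref{lem:contraction} these form a finite partition of $X$ into locally
closed sets, and those of dimension $k$ are
\[
U\times O(\tau)\quad(\tau\in R_k),\qquad
O(p,F)\quad((p,F)\in V_k),\qquad
O_\tau\quad(\tau\in T_k).
\]
The boundary of a stratum is contained in a union of strata of smaller dimension.
On $\tX$ this is clear from (c) and \eqref{eq:B}. It follows on $X$, because $r$
is closed and each stratum of $X$ is the image of a stratum of the same
dimension.

Since a finitely generated cone is closed, the next statement implies
Theorem~\ref{thm:cones}.

\begin{theorem}
Every effective $k$-cycle on $X$ is numerically equivalent to a nonnegative
integer combination of the closures of the $k$-dimensional strata.
\end{theorem}

\begin{proof}
Let $V$ be a $k$-dimensional subvariety and $T_V$ the identity component of its
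stabilizer. If $T_V\ne T$, choose a one-parameter subgroup $\lambda$ not contained
in $T_V$, and take the closure in $\p^1\times X$ of
$\{(t,\lambda(t)x):t\in\C^*,\ x\in V\}$. Its fiber over $1$ is $V$. Its fiber over
$0$ is an effective cycle rationally equivalent to $V$, whose components are
stable under the larger torus $T_V\lambda(\C^*)$. By descending induction on
$\dim T_V$, we may assume that $V$ is invariant.

The generic point of $V$ lies in some stratum. By invariance, either $V$ is the
closure of that stratum, or $[V]=r_*[Z_{q,\tau}]$ with $q\in U$ and
$\tau\notin K$. In the second case $Z_{q,\tau}$ is a fiber of the flat morphism
$B_\tau\to C$. It is thus algebraically equivalent to the fiber over a point
$p\in P$, which is a positive combination of cycles $[Z_{p,F}]$. Each
$r_*[Z_{p,F}]$ is a positive multiple of the closure of a stratum. This suffices,
since algebraic equivalence is preserved by $r_*$ and implies numerical
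equivalence \cite[\S\S10.3, 19.1]{Fulton}.
\end{proof}

\section{Chow groups}\label{sec:chow}

Now let $X$ be rational. Then $C=\p^1$, and we may assume that $\infty\in P$. We
identify the basis of $\Z^{V_k}\oplus\Z^{R_k}\oplus\Z^{T_k}$ with the closures of
the $k$-dimensional strata, that is, with the cycles $r_*[Z_{p,F}]$,
$r_*[B_\sigma]$ and $[W_\sigma]$ respectively. The precise form of
Theorem~\ref{thm:chow} is as follows.

\begin{theorem}\label{thm:maps}
The sequence \eqref{eq:sequence} is exact, where the second map sends a cycle to
its class and the first is given by the following formulas.
\begin{enumerate}
\item For $(p,F)\in V_{k+1}$, an element $m\in M(F)$ is sent to
\[
\sum_{\substack{(p,G)\in V_k\\G\supset F}}\langle m,v_{F,G}\rangle\,r_*[Z_{p,G}]
+\sum_{\substack{G\in S_p,\ G\supset F\\ \sigma=\tail G\in T_k}}
\frac{s_\sigma}{\mu(G)}\langle m,v_{F,G}\rangle\,[W_\sigma].
\]
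\item For $\tau\in R_{k+1}$, an element
$(m,\sum a_p[p])\in M(\tau)\oplus\Z^P_0$ is sent to
\[
\sum_{\substack{\sigma\in R_k\\ \sigma\supset\tau}}
\langle m,v_{\tau,\sigma}\rangle\,r_*[B_\sigma]
+\sum_{\substack{(p,F)\in V_k\\ \tail F=\tau}}
\mu(F)\bigl(\langle m,v_F\rangle+a_p\bigr)\,r_*[Z_{p,F}].
\]
\item For $\tau\in T_{k+1}$, an element $m\in M_\tau$ is sent to
\[
\sum_{\substack{\sigma\in T_k\\ \sigma\supset\tau}}
\frac{s_\sigma}{s_\tau}\langle m,v_{\tau,\sigma}\rangle\,[W_\sigma].
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Let $X_j$ be the union of the strata of dimension at most $j$. It is closed, and
each $j$-dimensional stratum is open in it. Since $U$ is open in $\A^1$, every
stratum is isomorphic to the complement of finitely many hyperplanes in an affine
space. Delete the strata of dimension at least $k+2$ one at a time, in order of
decreasing dimension. By Lemma~\ref{lem:delete} below,
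\[
A_k(X_{k+1})\xrightarrow{\ \sim\ }A_k(X).
\]

The middle term of \eqref{eq:sequence} is $Z_k(X_k)$, and it maps onto
$A_k(X_{k+1})$ by (ii). The only $(k+1)$-dimensional subvarieties of $X_{k+1}$
are the closures of the strata $S$ of that dimension. Hence $\Rat_k(X_{k+1})$
consists of the sums $\sum_S\ddiv(f_S)$, with $f_S$ a nonzero rational function
on $\overline S$. Such a sum lies in $Z_k(X_k)$ exactly when each $f_S$ is a unit
on the smooth variety $S$. So the sequence
\begin{equation}\label{eq:units}
\bigoplus_{\dim S=k+1}\mathcal O(S)^*/\C^*\xrightarrow{\ \ddiv\ }
Z_k(X_k)\longrightarrow A_k(X)\longrightarrow0
\end{equation}
is exact. Up to constants, the units on an orbit are its characters. The units
on $U\times O(\tau)$ are the functions $f\chi^m$ with $m\in M(\tau)$ and
$\ddiv(f)=\sum a_p[p]\in\Z^P_0$. Thus \eqref{eq:units} is the sequence
\eqref{eq:sequence}.

It remains to write down the divisors of these units. By (i) we may compute them
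on $\tX$ and push forward.

For (1), apply \eqref{eq:toric} to $Z_{p,F}$ and use \eqref{eq:degree}.

For (2), the cones of $\Sigma_p$ with facet $\tau\times0$ are of two kinds. The
first are the $\sigma\times0$, where $\sigma$ has $\tau$ as a facet. The second
are the $\widehat F$ with $\tail F=\tau$ and $\dim F=\dim\tau$. The primitive
generators of their images in $N(\tau)\oplus\Z$ are $(v_{\tau,\sigma},0)$ and
$\mu(F)(v_F,1)$. Near $g^{-1}(p)$, the function $f\chi^m$ is a unit times the
character $(m,a_p)$. So (c) and \eqref{eq:toric} give its divisor on $B_\tau$,
and $r_*$ kills the terms $[B_\sigma]$ with $\sigma\in K$.

For (3), every cone containing $\tau$ lies in $K$, by \eqref{eq:B} and
Lemma~\ref{lem:contraction}. For $q\in U$ the map $Z_{q,\tau}\to W_\tau$ has
degree $s_\tau$. By (i), \eqref{eq:toric} and \eqref{eq:degree}, we have on
$W_\tau$
\[
s_\tau\ddiv(\chi^m)
=\sum_\sigma\langle m,v_{\tau,\sigma}\rangle\,r_*[Z_{q,\sigma}]
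=\sum_\sigma s_\sigma\langle m,v_{\tau,\sigma}\rangle\,[W_\sigma].\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:delete}
Let $Y$ be a separated scheme of finite type over $\C$, and let $S\subset Y$ be
an open subscheme with complement $Y'$. Suppose that $S\simeq\A^d\setminus H$,
where $H$ is a finite union of affine hyperplanes and $d\ge k+2$. Then
$A_k(Y')\to A_k(Y)$ is an isomorphism.
\end{lemma}

\begin{proof}
The map is onto by (ii). For injectivity, let $\alpha\in Z_k(Y')$ be a sum
$\sum_i\ddiv_Y(f_i)$, where the $f_i$ are rational functions on
$(k+1)$-dimensional subvarieties of $Y$. We must show that $\alpha\in\Rat_k(Y')$,
so we may assume that all these subvarieties meet $S$. Intersect them with $S$
and take closures $W_i$ in $\A^d$. Since $\alpha$ vanishes on $S$, the cycle
$\sum_i\ddiv_{\A^d}(f_i)$ is supported on $H$. Now $A_k(H)=0$ by (ii), because
$H$ is a union of affine spaces of dimension $d-1>k$. After adding further pairs
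$(W_i,f_i)$ with $W_i\subset H$, we therefore have
\begin{equation}\label{eq:closed}
\sum_i\ddiv_{\A^d}(f_i)=0,\qquad
\sum_{W_i\not\subset H}\ddiv_Y(f_i)=\alpha .
\end{equation}

As $\dim W_i<d$, there is a vector $v\neq0$ which is parallel to none of the
hyperplanes, and whose point at infinity lies in the closure of no $W_i$ in
$\p^d$. For a subvariety $V\subset\bigcup W_i$ consider the cylinder
\[
V^\circ=\{(t,x)\in\A^1\times V:\ x+tv\in S\}.
\]
It is dense in $\A^1\times V$ by the first condition on $v$. By the second, the
linear projection $V\to\A^d/\C v$ is finite. Hence so is its base change
$V^\circ\to S$, which is the map $(t,x)\mapsto x+tv$.

Let $\Gamma_V$ be the closure of the graph of this map in
$\p^1\times\p^d\times Y$, and let $\pi$ be the projection to $Y$, which is proper.
By finiteness, the graph is already closed in $\pi^{-1}(S)$. Identifying it with
$V^\circ$, we get $\pi(\Gamma_V\setminus V^\circ)\subset Y'$. For $\dim V=k$ put
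\[
h(V)=\pi_*\ddiv(t|_{\Gamma_V})\in Z_k(Y),
\]
and extend $h$ linearly to the $k$-cycles on $\bigcup W_i$.

We apply \eqref{eq:reciprocity} to the functions $t$ and $f_i(x)$ on
$\Gamma=\Gamma_{W_i}$, with $\Gamma'=\Gamma\setminus W_i^\circ$. Consider the
prime divisors which meet $W_i^\circ$.
\begin{itemize}
\item The function $t$ is a unit along all of them except the closure of
$0\times(W_i\cap S)$, which is absent if $W_i\subset H$. There $t$ has order one,
and $\pi$ maps this divisor birationally onto the closure of $W_i\cap S$ in $Y$.
\item The function $f_i$ is a unit along those which dominate $W_i$. The others
are the $\Gamma_V$ with $V$ a prime divisor of $W_i$. There $f_i$ has order
$\ord_V(f_i)$, since $W_i^\circ$ is open in $\A^1\times W_i$.
\end{itemize}
In particular the hypothesis of \eqref{eq:reciprocity} holds. Pushing that
congruence forward by $\pi$ gives, modulo $\Rat_k(Y')$,
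\[
h\bigl(\ddiv_{\A^d}(f_i)\bigr)\equiv
\begin{cases}
\ddiv_Y(f_i)&\text{if }W_i\not\subset H,\\
0&\text{if }W_i\subset H.
\end{cases}
\]
Summing over $i$ and using \eqref{eq:closed}, we obtain $\alpha\equiv h(0)=0$.
\end{proof}

\begin{remark}\label{rem}
The proof of \eqref{eq:units} does not use the torus action. It applies to any
variety with a finite stratification by complements of hyperplanes. For toric
varieties it gives the presentation of \cite{FS}.

In the language of \cite{Totaro}, Lemma~\ref{lem:delete} reflects the vanishing
of the higher Chow group $CH_k(S,1)$. In Bloch's localization sequence
\cite{Bloch}, this group lies between $CH_k(\A^d,1)=0$ and $A_k(H)=0$. The proof
above does not depend on that theory.
\end{remark}

\section{A toric downgrade}

Formulas (1) and (2) of Theorem~\ref{thm:maps} are those of \cite[Section 4]{N}.
In the arXiv version of that paper, formula (3) is written on $M(\tau)$ and
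without the factor $s_\sigma/s_\tau$, and is described as the usual toric relation
on $W_\tau$. The two agree when $s_\tau=1$. In general the toric relation has to
be taken with respect to the lattice $M_\tau$, as the following example shows.

\begin{example}\label{ex}
Let $X=\p^4$, with rays $e_0,\dots,e_4$, and let $T$ be the kernel of the
character $x_0^2x_3/(x_1^2x_4)$ of its torus. Then
\[
N=\{a\in\Z^5/\Z(1,\dots,1):\ 2a_0-2a_1+a_3-a_4=0\},
\]
and $\Sigma$ is the intersection of the fan of $\p^4$ with $N_\Q$. The ray $\tau$
through $e_0+e_1$ lies in $K$, and $W_\tau$ is the plane $x_0=x_1=0$. The
two-dimensional cones containing $\tau$ are $\sigma_2,\sigma_3,\sigma_4$, where
$W_{\sigma_j}$ is the line $L_j=\{x_j=0\}$ in this plane. The vectors
$v_{\tau,\sigma_j}$ are the classes of
\[
e_2,\qquad e_1+2e_3,\qquad e_0+2e_4 ,
\]
and we have $s_\tau=s_{\sigma_2}=2$ and $s_{\sigma_3}=s_{\sigma_4}=1$.

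The weight $m$ of $x_2/x_3$ takes the values $1,-2,0$ on these three vectors.
Formula (3) gives $[L_2]-[L_3]$, which is the divisor of $x_2/x_3$. Without the
factors $s_\sigma/s_\tau$ one would get $[L_2]-2[L_3]$, which has degree $-1$ and
so is not a relation.
\end{example}

\end{document}
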